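\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[left=1.8cm, top=2.5cm,bottom=2.5cm,right=1.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
{
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
}
\numberwithin{equation}{section}

\def\dd{\mathrm{d}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\bP{\mathbf{P}}
\def\SS{\mathbb{S}}
\def\zero{\mathbf{0}}
\def\cJ{\mathcal{J}}
\def\cE{\mathcal{E}}
\def\eps{\varepsilon}

\begin{document}

\title[]{Multitype $\Xi$-coalescents and their speed of coming down from infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A multitype coalescent is a process of coloured blocks which merge and change colour. Johnston, Kyprianou and Rogers classified the exchangeable and consistent ones under the hypothesis that only one merger or colour change happens at a time. They also conjectured that the block counts of these processes come down from infinity along the solution of a system of differential equations. We remove the hypothesis from the classification, for any countable set of colours: every such process consists of single colour changes, pairwise mergers within a colour, and events governed by one measure on coloured paintboxes. We then prove the conjecture for every multitype $\Lambda$-coalescent that comes down from infinity, with a mean-square error bound of optimal order. The result extends to a large part of the new class, but not to all of it, since coordinated colour changes can rule out every deterministic speed.
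\end{abstract}

\section{Introduction and statements of main results}

\subsection{Motivation}
Coalescent processes describe the ancestral lines of a sample as blocks which merge when time is run backwards. It is natural to ask that the labels of the individuals be irrelevant (\emph{exchangeability}), and that a subsample obey the same rules as the whole sample (\emph{consistency}). If mergers occur one at a time, these requirements lead to the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag}. In general they lead to the $\Xi$-coalescents of Schweinsberg \cite{SchXi} and M\"ohle and Sagitov \cite{MS}.

In a structured population each block also carries a colour, or type. Johnston, Kyprianou and Rogers \cite[Theorem 1.5]{JKR} classified the exchangeable and consistent coalescents with $d$ colours whose transitions are \emph{asynchronous}, in the sense that each is a single merger or a single colour change. They named these the multitype $\Lambda$-coalescents, determined which of them come down from infinity, and made a conjecture about the speed of descent \cite[Theorem 1.8 and Conjecture 1.9]{JKR}.

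Later work has gone beyond asynchrony in several directions. M\"ohle \cite{Moh} and Dai Pra et al.\ \cite{DEKW} obtain multitype coalescents with simultaneous mergers from population models. Gonz\'alez Casanova et al.\ \cite{GKNP} classify the processes in which many blocks may change colour together, provided that nothing else happens at the time of a merger. Flamm and M\"ohle \cite{FM25} derive the consistency equations for countably many colours, and give an integral representation of rates through a measure on sequences of scalar frequencies with colours attached. To our knowledge the conjecture on the speed has remained open.

In this article we give the classification with no restriction on the transitions, and we prove the conjecture.

Let $E$ be a finite or countable set of colours. An \emph{$E$-type partition} of a set $S$ is a partition of $S$ with a colour attached to each block. We write $\pi|_T$ for its restriction to $T\subseteq S$.

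\begin{df}\label{df:coal}
An $E$-type coalescent consists of a non-explosive, time-homogeneous, continuous-time Markov chain on the $E$-type partitions of each finite set $S$, in which blocks never split. Write $\PP_\gamma$ for its law started from $\gamma$. It is \emph{exchangeable} if every bijection $S\to S'$ carries the chain on $S$ to the chain on $S'$. It is \emph{consistent} if, for all $T\subseteq S$ and all $\gamma$, restriction to $T$ carries $\PP_\gamma$ to $\PP_{\gamma|_T}$.
\end{df}

As in \cite{JKR}, the rates of an exchangeable and consistent coalescent depend only on the current blocks and their colours. Consistency also allows the process to be started from a partition of any countable set.

\subsection{The classification theorem}
The large events are described by the following objects.

\begin{df}\label{df:paintbox}
A \emph{paintbox} $\omega$ consists of an unordered, at most countable family of \emph{boxes} $(s_m,c_m)$, with $s_m=(s_{m,j})_{j\in E}\in[0,1]^E\setminus\{0\}$ and $c_m\in E$, and a non-negative matrix $(u_{j\to i})_{j,i\in E}$, such that
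\[
\sum_m s_{m,j}+\sum_{i}u_{j\to i}=1\qquad\text{for all } j\in E.
\]
When $\omega$ is \emph{applied}, each block of type $j$ independently either falls into box $m$, with probability $s_{m,j}$, or stays alone and takes colour $i$, with probability $u_{j\to i}$. The blocks in box $m$, if there are any, merge into one block of colour $c_m$.
\end{df}

The \emph{trivial} paintbox $\omega_0$ has no boxes and $u_{j\to j}=1$ for all $j$. Paintboxes carry the $\sigma$-field generated by the $u_{j\to i}$ and the numbers of boxes in Borel sets. The probability that a block of type $j$ ends up with colour $i$ is
\[
\theta_{j\to i}:=u_{j\to i}+\sum_{m:\,c_m=i}s_{m,j}.
\]

\begin{df}[The multitype $\Xi$-coalescents]\label{df:xi}
Let $\rho_{ii\to i}\ge0$ and $\rho_{j\to i}\geq0$ $(j\ne i)$ be constants, and let $\Xi$ be a measure on non-trivial paintboxes. Put $r_{j\to i}:=\rho_{j\to i}+\int\theta_{j\to i}\,\Xi(\dd\omega)$ for $j\neq i$. Assume that
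\begin{align}\label{eq:int}
r_j:=\sum_{i\ne j}r_{j\to i}<\infty\qquad\text{and}\qquad\int\sum_m s_{m,j}^2\,\Xi(\dd\omega)<\infty\qquad\text{for all }j\in E,
\end{align}
and that the chain on $E$ with rates $r_{j\to i}$ does not explode (which is automatic for finite $E$). In the multitype $\Xi$-coalescent with these parameters:
\begin{enumerate}[(i)]
\item each block of type $j$ changes to type $i\neq j$ at rate $\rho_{j\to i}$;
\item each pair of blocks of type $i$ merges into a block of type $i$ at rate $\rho_{ii\to i}$;
\item at rate $\Xi(\dd\omega)$ the paintbox $\omega$ is applied.
\end{enumerate}
\end{df}

Our first main result says that there are no other possibilities.

\begin{thm}\label{thm:class}
An $E$-type coalescent is exchangeable and consistent if and only if it is a multitype $\Xi$-coalescent. Every choice of parameters in Definition \ref{df:xi} defines such a process, and the process determines the parameters.
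\end{thm}

In place of the recursions of \cite{JKR}, the proof studies an infinite invariant measure on partitions, as Bertoin \cite[Chapters 3 and 4]{Ber} does in the single-type case. It uses a coloured version of Kingman's paintbox theorem, Lemma \ref{lem:paint}. Paintboxes for labelled partitions are also the subject of the recent preprint \cite{FM26}, whose text we have not been able to consult. We claim no novelty for Lemma \ref{lem:paint}, and cannot exclude further overlap between that preprint and Section \ref{sec:class}.

\subsection{Coming down from infinity}
For the remaining results let $E=\{1,\ldots,d\}$, and let $N_i(t)$ be the number of blocks of type $i$ at time $t$. The process \emph{comes down from infinity} if, from every initial partition of a countable set, almost surely $N_i(t)<\infty$ for all $i$ and all $t>0$. Let
\[
Q_{\to i}(A):=\int\#\{m: c_m=i,\ s_m\in A\}\,\Xi(\dd\omega),\qquad A\subseteq[0,1]^d,
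\]
be the intensity of boxes of colour $i$. By \eqref{eq:int},
\begin{align}\label{eq:Qint}
\int\Big(s_i^2+\sum_{j\ne i}s_j\Big)Q_{\to i}(\dd s)<\infty .
\end{align}
The multitype $\Lambda$-coalescents are the processes for which $\Xi$ is carried by paintboxes with one box and diagonal $u$. For them the $Q_{\to i}$ are the measures of \cite{JKR}. Set
\[
\psi_i(x):=\frac{\rho_{ii\to i}}{2}x^2+\int\big(e^{-xs_i}-1+xs_i\big)Q_{\to i}(\dd s),
\]
and consider the condition
\begin{align}\label{eq:grey}
\int_1^\infty\frac{\dd x}{\psi_i(x)}<\infty\qquad\text{for every }i=1,\ldots,d.
\end{align}
Following the single-type terminology of Limic \cite{Lim}, we call the process \emph{regular} if
\[
\int(1-u_{i\to i})^2\,\Xi(\dd\omega)<\infty\qquad\text{for every }i.
\]
By \eqref{eq:int} and the Cauchy--Schwarz inequality, this holds whenever the number of boxes is bounded.

\begin{thm}\label{thm:cdi}
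A multitype $\Xi$-coalescent satisfying \eqref{eq:grey} comes down from infinity. If the process is regular, then \eqref{eq:grey} is also necessary.
\end{thm}

For multitype $\Lambda$-coalescents this is \cite[Theorem 1.8]{JKR}. For $d=1$ it goes back to \cite{SchCDI,SchXi,BLG,Lim}. Sreedhar \cite{Sre} studies the same question for particle systems with coordinated migration, coalescence, death and reproduction. The necessity fails without regularity (Example \ref{ex:irregular}).

\subsection{The speed of coming down from infinity}
For $q\in[0,\infty)^d$ write $(1-s)^q:=\prod_j(1-s_j)^{q_j}$, with $0^0=1$. Put $a_{j\to i}:=\rho_{j\to i}+\int u_{j\to i}\,\Xi(\dd\omega)$ for $j\ne i$. The drift of $N=(N_1,\ldots,N_d)$ is the vector field
\begin{align}\label{eq:Phi}
\Phi_i(q):=\sum_{j\ne i}a_{j\to i}q_j-r_iq_i-\rho_{ii\to i}\frac{q_i(q_i-1)}2+\int\big(1-(1-s)^q-q_is_i\big)Q_{\to i}(\dd s).
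\end{align}
For a multitype $\Lambda$-coalescent this is the field $\Phi$ of \cite{JKR}. Conjecture 1.9 of that paper asserts that, under \eqref{eq:grey}, the problem
\begin{align}\label{eq:ODE}
\dot v(t)=\Phi(v(t)),\qquad v_i(0+)=\infty\quad(i=1,\ldots,d)
\end{align}
has a unique solution, and that $N_i(t)/v_i(t)\to1$ almost surely as $t\downarrow0$. Our second main result proves this, with bounds on the error
\[
\cE(T):=\sup_{0<t\le T}\ \max_{1\le i\le d}\Big|\frac{N_i(t)}{v_i(t)}-1\Big|.
\]

\begin{thm}\label{thm:speed}
Consider a multitype $\Lambda$-coalescent satisfying \eqref{eq:grey}, started with infinitely many blocks of each type. Then \eqref{eq:ODE} has a unique solution $v$, and
\[
\lim_{t\downarrow0}N_i(t)/v_i(t)=1\qquad\text{almost surely, for every }i.
\]
Moreover, there are constants $t_0>0$ and $C,C_k<\infty$ such that
\begin{align}
\EE\big[\cE(T)^k\big]&\le C_kT\qquad\text{for all }T\le t_0\text{ and all integers }k\ge2,\label{eq:moments}\\
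\limsup_{T\downarrow0}\frac{\cE(T)}{\sqrt{T\log\log(1/T)}}&\le C\qquad\text{almost surely.}\label{eq:lil}
\end{align}
\end{thm}

No irreducibility or regular variation is assumed, and the $v_i$ may have different orders of magnitude. The order $T$ in the mean-square bound cannot be improved, because for Kingman's coalescent $t^{-1/2}(N(t)/v(t)-1)$ has a non-degenerate Gaussian limit \cite{Gri}.

We shall see that \eqref{eq:ODE} has a unique solution for every multitype $\Xi$-coalescent satisfying \eqref{eq:grey}. The solution gives the speed as long as an abundant type cannot create many blocks of a much rarer type at once.

\begin{df}\label{df:transfer}
The process has \emph{bounded transfer} if there is an integer $K\ge1$ with the following property. Whenever $v_j(t)/v_i(t)$ is unbounded as $t\downarrow0$, $\Xi$-almost every paintbox has $u_{j\to i}=0$ and has at most $K$ boxes with $c_m=i$ and $s_{m,j}>0$.
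\end{df}

\begin{thm}\label{thm:speedxi}
All the conclusions of Theorem \ref{thm:speed} hold for a regular multitype $\Xi$-coalescent which satisfies \eqref{eq:grey}, has bounded transfer, and starts with infinitely many blocks of each type.
\end{thm}

Multitype $\Lambda$-coalescents are regular and have bounded transfer with $K=1$, so Theorem \ref{thm:speedxi} contains Theorem \ref{thm:speed}. For $d=1$ the almost sure convergence is due to Berestycki, Berestycki and Limic \cite{BBL} for $\Lambda$-coalescents, and to Limic \cite{Lim} for regular $\Xi$-coalescents. Example \ref{ex:nospeed} shows that without bounded transfer there may be no deterministic speed at all. We do not describe the speed in that case, and we give no necessary and sufficient criterion for non-regular processes.

As in \cite{BBL}, the starting point is that the relative noise in the block counts is a martingale with variance $O(t)$. The new difficulty is that errors pass between types at unbounded rates. We linearise around $v$ and use two facts. First, the nonlinear remainder is absorbed by the damping in the linear equation (Lemma \ref{lem:concave}). Second, the linear evolution is a contraction in a weighted maximum norm, and in finite dimension this suffices to bound the accumulated noise, path by path, by a single martingale (Lemma \ref{lem:norms}).

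The rest of the article has four sections.
\begin{itemize}
\item Section \ref{sec:examples} recovers earlier models, computes a speed explicitly, and tests the hypotheses.
\item Section \ref{sec:class} proves Theorem \ref{thm:class}.
\item Section \ref{sec:cdi} solves \eqref{eq:ODE} and proves Theorem \ref{thm:cdi}.
\item Section \ref{sec:speed} proves Theorems \ref{thm:speed} and \ref{thm:speedxi}.
\end{itemize}

\section{Examples and non-examples}\label{sec:examples}

\subsection{Earlier classifications}
A paintbox with two boxes produces simultaneous mergers with positive probability. One with $u_{j\to i}>0$ for some $j\neq i$ produces simultaneous colour changes of separate blocks. So the process is asynchronous exactly when $\Xi$ is carried by paintboxes with one box and diagonal $u$, and Theorem \ref{thm:class} reduces to \cite[Theorem 1.5]{JKR}. Allowing also paintboxes with no boxes gives the class of \cite{GKNP}. All these processes are regular.

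Bounded transfer holds if $u$ is diagonal and the number of boxes is bounded. It also holds, for any $\Xi$, if $\rho_{ii\to i}>0$ for all $i$. Indeed, in that case the bounds in the proof of Lemma \ref{lem:ode} show that every $v_i(t)$ is of order $1/t$.

\subsection{The effect of colour changes on the speed}
The rates $\rho_{j\to i}$ do not appear in \eqref{eq:grey}, but they can change the order of the speed, as anticipated in \cite{JKR}.

\begin{example}\label{ex:beta}
Let $d=2$ and $1<\alpha<2$. Let $Q_{\to1}$ be the multiple of $s_1^{-1-\alpha}\dd s_1\,\delta_0(\dd s_2)$ for which $\psi_1(x)\sim x^\alpha$. Take $\rho_{22\to2}=2$ and $\rho_{1\to2}=\rho>0$, and let all other parameters vanish. With $b=1/(\alpha-1)$, the first equation in \eqref{eq:ODE} gives $v_1(t)\sim(b/t)^b$. The second is $\dot v_2=\rho v_1-v_2(v_2-1)$. Then, almost surely,
\[
N_2(t)\sim v_2(t)\sim f(t):=
\begin{cases}
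1/t&\text{if }\alpha>3/2,\\
(1+\sqrt{1+16\rho})/(2t)&\text{if }\alpha=3/2,\\
\sqrt\rho\,(b/t)^{b/2}&\text{if }\alpha<3/2.
\end{cases}
\]
To check the second equivalence, fix $\eta\in(0,1)$. By substitution, $(1+\eta)f$ is a supersolution and $(1-\eta)f$ a subsolution of the second equation near $0$. Since $v_1$ is non-increasing, comparison gives $v_2(t+\delta)\le(1+\eta)f(t)$ and $(1-\eta)f(t+\delta)\le v_2(t)$ for small $t,\delta>0$. Now let $\delta\downarrow0$.
\end{example}

\subsection{The need for the hypotheses}
Examples of the following kind are due to Schweinsberg \cite{SchXi}.

\begin{example}[A non-regular process]\label{ex:irregular}
Let $d=1$ and $\rho_{11\to1}=0$. For each $n\ge1$, apply at rate $1$ the paintbox with $2^n$ boxes of size $2^{-n}$. Such events occur immediately and leave finitely many blocks, so the process comes down from infinity. However $\psi_1(x)\le\sum_n\min(x,2^{-n}x^2)=O(x\log x)$, so \eqref{eq:grey} fails.
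\end{example}

\begin{example}[A regular process with no deterministic speed]\label{ex:nospeed}
Take $\alpha=5/4$ in Example \ref{ex:beta}. Replace the individual colour changes by paintboxes with no boxes and
\[
u_{1\to2}=u,\qquad u_{1\to1}=1-u,\qquad u_{2\to2}=1,
\]
applied at rate $u^{-3/2}\dd u$ on $(0,1)$. The process is regular, and $\Phi$ is the same as in Example \ref{ex:beta} with $\rho=2$. Hence $v_1(t)\sim256t^{-4}$, and $v_2(t)$ is of order $t^{-2}$.

Neither $v_1$ nor the law of $N_1$ changes if the blocks recoloured at each event are merged, and the modified process is a multitype $\Lambda$-coalescent. So by Theorem \ref{thm:speed}, almost surely $N_1(t-)\ge t^{-4}$ for all small $t$.

Fix $L>0$ and use the Poisson construction of Section \ref{sec:classproof}. If $t$ is small and $u\ge2Lt^2$, then with probability at least $1/2$ an event at time $t$ selects at least $Lt^{-2}$ of the first $\lfloor t^{-4}\rfloor$ labels of type $1$. The rate of such events is at least a constant times $1/t$, so they accumulate at time $0$. Just after each sufficiently early one, $N_2(t)\ge Lt^{-2}$. As $L$ is arbitrary,
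\[
\limsup_{t\downarrow0}N_2(t)/v_2(t)=\infty\qquad\text{almost surely.}
\]
On the other hand $\EE[N_2(t)]\le v_2(t)$, by \eqref{eq:mean} below. Suppose that $N_2/f\to1$ almost surely for some deterministic $f$. Then Fatou's lemma gives $\limsup f/v_2\le1$, so $\limsup N_2/v_2\le1$, a contradiction.
\end{example}

\section{Proof of the classification Theorem \ref{thm:class}}\label{sec:class}

\subsection{Paintboxes and de Finetti's theorem}
Let $\SS=E\times\mathbb N$, and call $\{j\}\times\mathbb N$ the $j$th \emph{row}. Let $\mathcal P$ be the set of $E$-type partitions of $\SS$, with the $\sigma$-field generated by the restrictions to finite sets. Let $\zero\in\mathcal P$ be the partition into singletons in which row $j$ has colour $j$. We say that $\pi$ is \emph{trivial} on $F\subseteq\SS$ if $\pi|_F=\zero|_F$, and we let $A_F$ be the set of $\pi$ which are not trivial on $F$. By a \emph{permutation} we mean a finitely supported permutation of $\SS$ preserving each row. Let $\bP_\omega$ be the law of the partition obtained by applying $\omega$ to $\zero$.

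The frequency of a set $A\subseteq\SS$ in row $j$ is $\lim_n n^{-1}\#\{l\le n:(j,l)\in A\}$. For $\pi\in\mathcal P$ we define a paintbox $\omega(\pi)$ as follows. Its boxes are the non-zero frequency vectors of the blocks of $\pi$, together with the colours of those blocks. Its entry $u_{j\to i}$ is the frequency in row $j$ of the union of the singletons of colour $i$. If these frequencies do not exist or do not form a paintbox, $\omega(\pi)$ is undefined.

Deleting finitely many points of $\SS$ does not change $\omega(\pi)$, and neither does a permutation. By the law of large numbers, $\omega(\pi)=\omega$ for $\bP_\omega$-almost every $\pi$.

\begin{lemma}\label{lem:paint}
Let $F\subset\SS$ be finite, and let $\nu$ be a finite measure on $\mathcal P$ which is invariant under the permutations fixing $F$ pointwise. Then $\omega(\pi)$ is defined $\nu$-almost everywhere. Moreover, for every measurable set $B$ of paintboxes and every $E$-type partition $\gamma$ of a finite set $G\subset\SS\setminus F$,
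\[
\nu\big(\omega(\pi)\in B,\ \pi|_G=\gamma\big)=\int_{\{\omega(\pi)\in B\}}\bP_{\omega(\pi)}\big(\,\cdot\,|_G=\gamma\big)\,\nu(\dd\pi).
\]
\end{lemma}

\begin{proof}
We adapt Aldous's proof of Kingman's theorem \cite{Ald}. We may assume that $\nu$ is a probability measure. Give the blocks of $\pi$ independent uniform marks in $[0,1]$. For $x\in\SS\setminus F$, let $X_x\in[0,1]\times E$ be the mark and colour of the block containing $x$. The law of $(X_x)$ is invariant under permuting each row separately. By de Finetti's theorem for separately exchangeable sequences \cite[Section 1.1]{Kal}, there are random probability measures $(\nu_j)_{j\in E}$ given which the $X_x$ are independent, with law $\nu_j$ in row $j$.

For each point $z=(y,c)$ which is an atom of some $\nu_j$, form a box with colour $c$ and vector $(\nu_j(\{z\}))_{j\in E}$. Let $u_{j\to i}$ be the mass which the diffuse part of $\nu_j$ gives to $[0,1]\times\{i\}$. This defines a random paintbox $\omega$. Almost surely, two points share a block exactly when their values of $X$ agree, and a value drawn from a diffuse part agrees with no other value. So given $(\nu_j)$, the restriction of $\pi$ to $\SS\setminus F$ is distributed as under $\bP_\omega$. In particular $\omega(\pi)=\omega$ almost surely, and the formula follows.
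\end{proof}

\subsection{The jump measure}
Given a state $\gamma$ with finitely many blocks, label its blocks by distinct points of $\SS$, using row $j$ for the blocks of colour $j$. Let $F$ be the set of labels. The possible transitions from $\gamma$ then correspond to the non-trivial $E$-type partitions of $F$.

\begin{lemma}\label{lem:mu}
For an exchangeable and consistent coalescent there is a unique measure $\mu$ on $\mathcal P\setminus\{\zero\}$ such that, for every state and every labelling, the transition corresponding to $\pi'$ has rate $\mu(\pi|_F=\pi')$. This measure is invariant under permutations, and $\mu(A_F)<\infty$ for every finite $F$.
\end{lemma}

\begin{proof}
Let $q_F(\pi')$ be the rate of the jump from $\zero|_F$ to $\pi'$. Since blocks never split, the chain started from $\gamma$ is determined by its restriction to one point from each block. By consistency and exchangeability, its rates out of $\gamma$ are therefore the $q_F(\pi')$.

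The probability that a chain jumps twice by time $t$ is $o(t)$. So for finite $F\subseteq F'$, consistency gives
\[
q_F(\pi')=\sum_{\pi'':\,\pi''|_F=\pi'}q_{F'}(\pi'').
\]
For fixed $F$, the measures $q_{F'}$ restricted to the partitions which are non-trivial on $F$ thus form a projective family of finite measures on countable sets. Kolmogorov's theorem extends them to a unique finite measure on $A_F$. These measures agree on overlaps, and the sets $A_F$ cover $\mathcal P\setminus\{\zero\}$. Invariance follows from exchangeability and uniqueness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:class}}\label{sec:classproof}
Let $\mathsf c(x,i)\in\mathcal P$ be obtained from $\zero$ by giving the point $x$ the colour $i$. For two points $x,y$ of one row, let $\mathsf m(x,y)$ be obtained from $\zero$ by merging them and keeping their colour. The rates in Definition \ref{df:xi} are those associated, as in Lemma \ref{lem:mu}, with the measure
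\begin{align}\label{eq:LK}
\mu=\sum_{j\ne i}\rho_{j\to i}\sum_{n}\delta_{\mathsf c((j,n),i)}+\sum_i\rho_{ii\to i}\sum_{n<n'}\delta_{\mathsf m((i,n),(i,n'))}+\int\bP_\omega\,\Xi(\dd\omega).
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Take an exchangeable and consistent coalescent. We show that its measure $\mu$ has the form \eqref{eq:LK}. Lemma \ref{lem:paint} applies to the restriction of $\mu$ to any $A_F$ with $F$ finite, so $\omega(\pi)$ is defined $\mu$-almost everywhere. Let $\Xi$ be the image under $\omega(\cdot)$ of the restriction of $\mu$ to $\{\omega(\pi)\ne\omega_0\}$.

Fix a finite set $G$ and a non-trivial partition $\gamma$ of $G$, and let $F_n$ be finite sets increasing to $\SS\setminus G$. If $\omega(\pi)\ne\omega_0$, then $\pi$ is non-trivial on $\SS\setminus G$, and so $\pi\in A_{F_n}$ for large $n$. By Lemma \ref{lem:paint} and monotone convergence,
\begin{align*}
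\mu\big(\omega(\pi)\ne\omega_0,\ \pi|_G=\gamma\big)
&=\lim_{n}\int_{A_{F_n}\cap\{\omega(\pi)\ne\omega_0\}}\bP_{\omega(\pi)}(\,\cdot\,|_G=\gamma)\,\mu(\dd\pi)\\
&=\int\bP_\omega(\,\cdot\,|_G=\gamma)\,\Xi(\dd\omega).
\end{align*}
This identifies the last term in \eqref{eq:LK}.

Now let $\mu_0$ be the restriction of $\mu$ to $\{\omega(\pi)=\omega_0\}$, and let $F$ be finite. By Lemma \ref{lem:paint} with $B=\{\omega_0\}$, $\mu_0$-almost every $\pi\in A_F$ is trivial on $\SS\setminus F$. Fix $x\in F$, and consider the events
\[
A_F\cap\{x\text{ and }y\text{ share a block}\},\qquad y\notin F.
\]
They are disjoint up to $\mu_0$-null sets, and their measure depends only on the row of $y$. Since $\mu_0(A_F)<\infty$, they are all null. Hence $\mu_0$-almost every $\pi\in A_F$ differs from $\zero$ only inside $F$.

If $\pi$ recolours some point $x$, we take $F=\{x\}$ and find that $\pi=\mathsf c(x,i)$ for some $i$. If $\pi\neq\zero$ recolours no point, then some block contains two points $x,y$, necessarily of the same row. We take $F=\{x,y\}$ and find that $\pi=\mathsf m(x,y)$. By invariance, the masses of these partitions depend only on the colours involved. This proves \eqref{eq:LK}.

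The two quantities in \eqref{eq:int} are at most $\mu(A_F)$ for $F=\{(j,1),(j,2)\}$. The chain with rates $r_{j\to i}$ is the coalescent on a single point, so it does not explode. The parameters are unique, because in any representation \eqref{eq:LK} the measure $\Xi$ is the image of $\mu$ described above and the constants are the atoms of $\mu_0$.

Conversely, take parameters as in Definition \ref{df:xi} and define $\mu$ by \eqref{eq:LK}. A partition in $A_F$ either recolours a point of $F$ or joins two points of $F$ from the same row. So $\mu(A_F)<\infty$ for finite $F$, by \eqref{eq:int}.

Take a Poisson process with intensity $\dd t\otimes\mu$. At an atom $(t,\pi)$, give the label $(j,n)$ to the $n$th block of colour $j$, in order of least elements, and merge and recolour the blocks as $\pi$ prescribes. On each set $\{1,\ldots,l\}$ this defines, up to a possible explosion, a chain with the required rates. Since $\mu$ is invariant, these rates are unaffected by relabelling. The construction commutes with restriction to $\{1,\ldots,l'\}$ for $l'<l$. Hence, up to explosion, the colour of the point $1$ follows the chain with rates $r_{j\to i}$, and by relabelling so does the colour of every point. Every jump changes the colour of a point or reduces the number of blocks, so there is no explosion. Restriction to an initial segment, together with relabelling, now gives consistency.
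\end{proof}

\section{Coming down from infinity: proofs}\label{sec:cdi}

From now on $E=\{1,\ldots,d\}$, and inequalities between vectors are coordinatewise. The constants $c,C,C_k$ depend only on the parameters (and on $k$), and may change from line to line.

\subsection{The drift}
By an \emph{event} we mean a transition of kind (i) or (ii) in Definition \ref{df:xi}, or the application of a paintbox. Suppose the block counts are $n\in\mathbb Z_{\ge0}^d$. For a function $f$ of an event and its outcome, let $\cJ_n[f]$ be the rate-weighted sum of $f$ over the transitions (i) and (ii), plus the $\Xi$-integral of the expectation of $f$ when $\omega$ is applied.

At an event, write the change in $N_i$ as $\Delta_i=G_i-D_i$. Here $G_i$ counts the resulting blocks of type $i$ which contain no old block of type $i$, and $n_i-D_i$ counts those which contain one. Both $G_i$ and $D_i$ are non-negative. Summing the probabilities that the individual boxes are occupied, we find $\cJ_n[D_i]=L_i(n_i)$ and $\cJ_n[G_i]=I_i(n)$, where
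\begin{align*}
L_i(x)&:=r_ix+\rho_{ii\to i}\frac{x(x-1)}2+\int\big((1-s_i)^x-1+xs_i\big)Q_{\to i}(\dd s),\\
I_i(q)&:=\sum_{j\ne i}a_{j\to i}q_j+\int(1-s_i)^{q_i}\Big(1-\prod_{j\ne i}(1-s_j)^{q_j}\Big)Q_{\to i}(\dd s).
\end{align*}
Since $\Phi_i(q)=I_i(q)-L_i(q_i)$, the field $\Phi$ is indeed the drift of $N$.

For $y\in[0,1]$ we have $0\le e^{-xy}-(1-y)^x\le xy^2/2$ when $x\ge1$, and $-y^2\le(1-y)^x-1+xy\le0$ when $0\le x\le1$. With \eqref{eq:Qint}, this gives
\begin{align}\label{eq:Lbounds}
\begin{split}
\psi_i(x)-Cx\le L_i(x)\le\psi_i(x)+Cx\le Cx^2\qquad&\text{for }x\ge1,\\
-C\le L_i(x)\le r_ix\qquad&\text{for }0\le x\le1.
\end{split}
\end{align}
Similarly $0\le I_i(q)\le C(1+\sum_jq_j)$. We also note that $\psi_i(x)/x$ is non-decreasing and $\psi_i(x)/x^2$ is non-increasing.

\begin{lemma}\label{lem:concave}
The field $\Phi$ is continuously differentiable on $(0,\infty)^d$, and $\partial_j\Phi_i\ge0$ for $j\ne i$. For $q\in(0,\infty)^d$ and $x\in[0,\infty)^d$, the vectors
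\[
\kappa(q):=\Phi(q)-\Phi'(q)q,\qquad R(x,q):=\Phi(q)+\Phi'(q)(x-q)-\Phi(x)
\]
are non-negative. If $\eps<1$ and $|x_j-q_j|\le\eps q_j$ for all $j$, then $R(x,q)\le\eps^2\kappa(q)$.
\end{lemma}

\begin{proof}
The set $\{\max_js_j>1/2\}$ has finite $Q_{\to i}$-measure, and on it the gradient of the integrand in \eqref{eq:Phi} is bounded, locally uniformly in $q$. Off this set the gradient is $O(s_i^2+\sum_{j\ne i}s_j)$, locally uniformly in $q$. So we may differentiate under the integral, and the first claims follow.

We check the inequalities term by term. Linear terms contribute nothing to $R$ or $\kappa$. The quadratic term contributes $\rho_{ii\to i}(x_i-q_i)^2/2$ to $R_i$ and $\rho_{ii\to i}q_i^2/2$ to $\kappa_i$.

It remains to consider the function $q\mapsto1-(1-s)^q$. If some $s_j=1$, it equals $1$ on $(0,\infty)^d$ and is at most $1$ on the boundary, so the inequalities hold. Otherwise put $\ell_j=-\log(1-s_j)$, $y=\langle q,\ell\rangle$ and $z=\langle x-q,\ell\rangle$. The contributions to $R_i$ and $\kappa_i$ are respectively
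\[
e^{-y}(e^{-z}-1+z)\ge0\qquad\text{and}\qquad e^{-y}(e^y-1-y)\ge0.
\]
If $|z|\le\eps y$, comparing power series gives $e^{-z}-1+z\le\eps^2(e^y-1-y)$.
\end{proof}

\subsection{The differential equation}
Up to linear terms and a change of variables in the measures, $-\Phi$ is a multitype branching mechanism. The finiteness of $v$ is thus closely related to the Grey condition studied in \cite{CM}. We give a direct proof.

\begin{lemma}\label{lem:ode}
Under \eqref{eq:grey}, the problem \eqref{eq:ODE} has a unique solution $v$, and $v$ is non-increasing. There is $t_0\in(0,1)$ such that, for $t\le2t_0$ and all $i$,
\begin{align}\label{eq:vbounds}
v_i(t)\ge c/t\ge1\qquad\text{and}\qquad I_i(v(t))\le Cv_i(t)^2.
\end{align}
\end{lemma}

\begin{proof}
Let $U_t$ be the flow of $\Phi$ on $(0,\infty)^d$, and write $W=\sum_iq_i$. By \eqref{eq:Lbounds}, $\Phi_i(q)\ge-r_iq_i$ when $q_i\le1$, and $\sum_i\Phi_i(q)\le C(1+W)$. So the flow exists for all $t\ge0$. Since $\partial_j\Phi_i\ge0$ for $j\ne i$, the Kamke comparison theorem \cite[Chapter 3]{Smi} shows that $q\le q'$ implies $U_t(q)\le U_t(q')$.

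Condition \eqref{eq:grey} forces $\psi_i(x)/x\to\infty$. The largest coordinate of $q$ is at least $W/d$, so for large $W$,
\[
\sum_i\Phi_i(q)\le C(1+W)-\min_i\psi_i(W/d)\le-\tfrac12\min_i\psi_i(W/d).
\]
The reciprocal of the last expression is integrable at infinity. Hence for each $t>0$, $U_t(q)$ is bounded uniformly in $q$. Define
\[
v(t):=\lim_{n\to\infty}U_t(n,\ldots,n)=\sup_qU_t(q).
\]
By continuity of the flow, $v(t+h)=U_h(v(t))$. Also $\liminf_{t\downarrow0}v_i(t)\ge n$ for every $n$. Thus $v$ solves \eqref{eq:ODE}. It is non-increasing because $v(t+h)=U_t(v(h))\le v(t)$.

If $\tilde v$ is any solution, then for each $n$ and all small $\delta$,
\[
U_t(n,\ldots,n)\le U_t(\tilde v(\delta))=\tilde v(t+\delta)\le v(t).
\]
Letting $\delta\downarrow0$ and then $n\to\infty$ gives $\tilde v=v$.

Finally, while $v_i\ge1$ we have $\dot v_i\ge-L_i(v_i)\ge-Cv_i^2$, which gives the first bound in \eqref{eq:vbounds}. Since $\dot v_i\le0$, we have $I_i(v)\le L_i(v_i)$, which gives the second.
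\end{proof}

\subsection{Linearisation}\label{sec:lin}
Assume \eqref{eq:grey}. Fix $\delta>0$ and put $w(t):=v(t+\delta)$ for $t\geq0$. Start the coalescent with finitely many blocks. Then $N$ is a Markov chain on a finite set, and
\[
M(t):=N(t)-N(0)-\int_0^t\Phi(N(\tau))\,\dd\tau
\]
is a martingale, namely the compensated sum of the jumps of $N$. Let $\Gamma(t,\tau)$, $0\le\tau\le t$, be the deterministic matrices solving
\[
\partial_t\Gamma(t,\tau)=\Phi'(w(t))\Gamma(t,\tau),\qquad\Gamma(\tau,\tau)=\mathrm{Id}.
\]
They are invertible. Their entries are non-negative, because the off-diagonal entries of $\Phi'$ are.

Put $X:=N-w$. Then $\dd X=(\Phi'(w)X-R(N,w))\,\dd t+\dd M$ and $\dot w=\Phi'(w)w+\kappa(w)$. Variation of constants gives
\begin{align}
X(t)&=\Gamma(t,0)X(0)-\int_0^t\Gamma(t,\tau)R(N(\tau),w(\tau))\,\dd\tau+\int_{(0,t]}\Gamma(t,\tau)\,\dd M(\tau),\label{eq:X}\\
w(t)&=\Gamma(t,t')w(t')+\int_{t'}^t\Gamma(t,\tau)\kappa(w(\tau))\,\dd\tau\qquad(0\le t'\le t).\label{eq:w}
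\end{align}

\subsection{Proof of Theorem \ref{thm:cdi}}

\begin{proof}[Proof of sufficiency]
Given finitely many initial blocks, choose $\delta$ with $N(0)\le v(\delta)$. Taking expectations in \eqref{eq:X} and using $R\ge0$, we obtain $\EE[N(t)]\le v(t+\delta)\le v(t)$. By consistency and monotone convergence,
\begin{align}\label{eq:mean}
\EE[N(t)]\le v(t)<\infty\qquad(t>0)
\end{align}
for every initial partition of a countable set. Since the total number of blocks never increases, it is almost surely finite for all $t>0$.
\end{proof}

\begin{proof}[Proof of necessity]
Suppose that the process is regular and that $\int_1^\infty\dd x/\psi_i(x)=\infty$ for some $i$. At transitions (i) and (ii) we have $D_i\le1$. When a paintbox is applied, $D_i$ is at most a binomial variable with parameters $n_i$ and $1-u_{i\to i}$. So for $n_i\ge1$,
\begin{align}\label{eq:D2}
\cJ_n[D_i^2]=\cJ_n[D_i]+\cJ_n[D_i(D_i-1)]\le L_i(n_i)+n_i^2\int(1-u_{i\to i})^2\,\Xi(\dd\omega)\le Cn_i^2.
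\end{align}
Let $g(x)=x+\psi_i(x)$ and $h(x)=\int_1^x\dd y/g(y)$. Either $\psi_i\equiv0$ or $g\le C\psi_i$ on $[1,\infty)$, so $h(\infty)=\infty$. Also $g(x)\le4g(x/2)$, and $L_i\le Cg$ on $[1,\infty)$.

Start with $l\ge1$ blocks of type $i$, and let $\sigma$ be the time of the first event with $D_i>N_i(t-)/2$. Before $\sigma$ we have $N_i\ge1$, and \eqref{eq:D2} gives $\PP(\sigma\le t)\le Ct$. Each earlier event lowers $h(N_i)$ by at most $4D_i/g(N_i(t-))$. The expected sum of these quantities up to time $t\wedge\sigma$ is at most $Ct$. By Markov's inequality,
\[
\PP\big(N_i(t)\geq1,\ h(N_i(t))\ge h(l)-1\big)\ge1-Ct,
\]
with $C$ independent of $l$. Letting $l\to\infty$, we see that the process started with infinitely many blocks of type $i$ has $\PP(N_i(t)=\infty)\ge1-Ct$. This is positive for small $t$.
\end{proof}

\section{The speed of coming down from infinity: proofs}\label{sec:speed}

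\subsection{A pathwise maximal inequality}
The last term in \eqref{eq:X} is not a martingale in $t$. Maximal inequalities for such integrals are known when the evolution is contractive in a $2$-smooth norm \cite{NV}. Ours is contractive in a weighted maximum norm, which is not smooth, so we use the following deterministic lemma. We write $|\cdot|_\infty$ for the maximum norm on $\mathbb R^d$.

\begin{lemma}\label{lem:norms}
Let $(|\cdot|_t)_{t\in[0,T]}$ be norms on a real vector space $V$ of dimension $d$, such that $t\mapsto|x|_t$ is continuous and non-increasing for each $x$. There are linear maps $H_t:V\to\mathbb R^d$, piecewise constant in $t\in(0,T]$, with $|H_tx|_\infty\le|x|_t$ and the following property. For every c\`adl\`ag path $Y$ of finite variation in $V$ with $Y(0)=0$, and every $t\le T$,
\[
|Y(t)|_t\le18^d\sup_{t'\le t}\Big|\int_{(0,t']}H_\tau\,\dd Y(\tau)\Big|_\infty.
\]
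\end{lemma}

\begin{proof}
We prove the inequality with the constant $K_d$ given by $K_0=0$ and $K_d=12+18K_{d-1}$. Note that $K_d=12(18^d-1)/17\le18^d$. The case $d=0$ is trivial, and we proceed by induction.

Put $T_0=0$. Given $T_j<T$, the function $t\mapsto\max\{|x|_t:|x|_{T_j}=1\}$ is continuous on $[T_j,T]$ and starts from $1$. Let $T_{j+1}$ be the first time at which it equals $1/2$, or $T$ if there is no such time. As $|\cdot|_T$ is a norm, we reach $T$ in finitely many steps.

Fix $j$, and choose $e$ with $|e|_{T_j}=1$ and $|e|_{T_{j+1}}\ge1/2$. By the Hahn--Banach theorem there is a linear functional $f$ with $|f(x)|\le|x|_{T_{j+1}}$ for all $x$ and $f(e)\ge1/2$. Let $\Pi x:=x-f(x)e/f(e)$, which is a projection onto $\ker f$. For $\tau\in[T_j,T_{j+1}]$,
\[
|f(x)|\le|x|_\tau,\qquad|x-\Pi x|_\tau\le2|f(x)|,\qquad|\Pi x|_\tau\le3|x|_\tau.
\]
Apply the induction hypothesis to $\ker f$ on the interval $[T_j,T_{j+1}]$, obtaining maps $H'_\tau:\ker f\to\mathbb R^{d-1}$. For $\tau\in(T_j,T_{j+1}]$ define
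\[
H_\tau x:=\big(f(x),\ \tfrac13H'_\tau\Pi x\big).
\]
Then $|H_\tau x|_\infty\le|x|_\tau$.

Fix $t$, and let $S$ be the supremum in the statement. The integral of $H\,\dd Y$ over any interval $(t',t'']\subseteq(0,t]$ has norm at most $2S$. Splitting an increment of $Y$ by means of $\Pi$, we therefore get
\begin{align}\label{eq:phase}
|Y(\tau)-Y(T_j)|_\tau\le(2+3K_{d-1})\,2S\qquad\text{for }\tau\in[T_j,T_{j+1}],\ \tau\le t.
\end{align}
Suppose that $T_J<t\le T_{J+1}$. For $j<J$, the definition of the times gives $|x|_t\le2^{-(J-1-j)}|x|_{T_{j+1}}$. Hence
\[
|Y(t)|_t\le|Y(t)-Y(T_J)|_t+\sum_{j<J}2^{-(J-1-j)}|Y(T_{j+1})-Y(T_j)|_{T_{j+1}}.
\]
By \eqref{eq:phase}, this is at most $6(2+3K_{d-1})S=K_dS$.
\end{proof}

\subsection{Reduction to a martingale}
Return to the setting of Section \ref{sec:lin}, on a fixed interval $[0,T]$. Define
\[
\|x\|_t:=\max_i\frac{|x_i|}{w_i(t)},\qquad\eps(t):=\|X(t)\|_t,\qquad\eps^*(t):=\sup_{\tau\le t}\eps(\tau).
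\]

\begin{lemma}\label{lem:pathwise}
There are deterministic, piecewise continuous matrices $h(t)$ with $|h(t)x|_\infty\le\|x\|_t$, such that the martingale $Z(t):=\int_{(0,t]}h(\tau)\,\dd M(\tau)$ satisfies
\[
\eps^*(t)\le4\Big(\eps(0)+18^d\sup_{\tau\le t}|Z(\tau)|_\infty\Big)\qquad\text{for all }t\le T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:w} and $\kappa\ge0$ we have $\Gamma(t,\tau)w(\tau)\le w(t)$. As $\Gamma$ has non-negative entries, it follows that $\|\Gamma(t,\tau)x\|_t\le\|x\|_\tau$. So the norms $|x|_t:=\|\Gamma(t,0)x\|_t$ are continuous and non-increasing in $t$. Apply Lemma \ref{lem:norms} to these norms and to the path
\[
Y(t)=\int_{(0,t]}\Gamma(\tau,0)^{-1}\dd M(\tau),
\]
and put $h(t):=H_t\Gamma(t,0)^{-1}$. The last term in \eqref{eq:X} equals $\Gamma(t,0)Y(t)$.

Fix $t$, and let $\eta:=\eps(0)+18^d\sup_{\tau\le t}|Z(\tau)|_\infty$. At any time $t'\le t$, the sum of the first and last terms in \eqref{eq:X} has $\|\cdot\|_{t'}$-norm at most $\eta$. Since $R\ge0$ and $N\ge0$, we obtain $-w\le X\le\eta w$ on $[0,t]$. Thus $\eps^*(t)\le\max(1,\eta)$, which proves the lemma when $\eta\ge1/4$.

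Suppose that $\eta<1/4$, and let $\sigma:=\inf\{\tau:\eps(\tau)>1/2\}$. For $\tau<\sigma\wedge t$, Lemma \ref{lem:concave} gives
\[
R(N(\tau),w(\tau))\le\eps(\tau)^2\kappa(w(\tau))\le\tfrac12\eps^*(\sigma\wedge t)\,\kappa(w(\tau)).
\]
By \eqref{eq:w}, at any time $t'\le\sigma\wedge t$ the middle term in \eqref{eq:X} therefore has norm at most $\frac12\eps^*(\sigma\wedge t)$. Hence $\eps^*(\sigma\wedge t)\le\eta+\frac12\eps^*(\sigma\wedge t)$, so that $\eps^*(\sigma\wedge t)\le2\eta<1/2$. By right-continuity this forces $\sigma>t$, and so $\eps^*(t)\le2\eta$.
\end{proof}

\subsection{The size of the jumps}
We now impose the hypotheses of Theorem \ref{thm:speedxi}. Put $p=p(\omega):=\max_i(1-u_{i\to i})$, so that $\int p^2\,\Xi(\dd\omega)<\infty$. Define
\[
\beta(T):=T+T\int\min(p^4/T^2,1)\,\Xi(\dd\omega).
\]
Splitting the sum according to whether $2^{-l}\ge p^2$, we see that $\sum_{l\ge1}2^{-l}\min(4^lp^4,1)\le4p^2$. Hence
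\begin{align}\label{eq:beta}
\sum_{l\ge1}\beta(2^{-l})<\infty.
\end{align}

\begin{lemma}\label{lem:jumps}
Let $0<t\le2T\le2t_0$ and $q=v(t)$. Let $n\in\mathbb Z^d_{\ge0}$ satisfy $n\le\lambda q$, where $\lambda\ge1$, and write $\xi:=\max_i|\Delta_i|/q_i$. Then
\begin{align}\label{eq:xik}
\cJ_n[\xi^k]\le C_k\lambda^k\qquad\text{for all integers }k\ge2.
\end{align}
If $\lambda=2$, then also
\begin{align}\label{eq:xi4}
T\,\cJ_n\big[\min(\xi^4/T^2,1)\big]\le C\beta(T).
\end{align}
\end{lemma}

\begin{proof}
Fix $i$. We first bound $I_i(n)$. On the set $\{s_i\le1/(2q_i)\}$ we have $(1-s_i)^{n_i}\le1\le2(1-s_i)^{q_i}$. The complement of this set has $Q_{\to i}$-measure at most $Cq_i^2$, by \eqref{eq:Qint}. Also $1-y^\lambda\le\lambda(1-y)$ for $y\in[0,1]$. It follows that $I_i(n)\le2\lambda I_i(q)+Cq_i^2$. With \eqref{eq:Lbounds} and \eqref{eq:vbounds}, we get
\begin{align}\label{eq:first}
\cJ_n[|\Delta_i|]\le I_i(n)+L_i(n_i)\le C\lambda^2q_i^2.
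\end{align}

Let $E_i$ be the set of types $j$ for which $v_j/v_i$ is bounded on $(0,2t_0]$. It contains $i$. When a paintbox is applied, let $B$ be the number of blocks with type in $E_i$ which fall into a box or change colour. At other events put $B=0$. Then
\[
|\Delta_i|\le B+dK.
\]
This is clear for transitions (i) and (ii). For a paintbox, $D_i\le B$. Each block counted by $G_i$ either contains one of the blocks counted by $B$ or, by bounded transfer, comes from one of at most $dK$ boxes.

Write $(B)_k=B(B-1)\cdots(B-k+1)$. If $|\Delta_i|>2dK+4k$, then $B\geq|\Delta_i|/2>2k$, and so $|\Delta_i|^k\le4^k(B)_k$. In all cases, therefore,
\begin{align}\label{eq:split}
|\Delta_i|^k\le C_k\big(|\Delta_i|+(B)_k\big).
\end{align}
Given $\omega$, the variable $B$ is a sum of independent indicators, with mean at most $p\sum_{j\in E_i}n_j\le C\lambda q_ip$. So the expectation of $(B)_k$ is at most $(C\lambda q_ip)^k$. Together with \eqref{eq:first} and \eqref{eq:split}, this gives
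\[
\cJ_n\big[|\Delta_i|^k/q_i^k\big]\le C_k\Big(\lambda^2q_i^{2-k}+\lambda^k\int p^k\,\Xi(\dd\omega)\Big)\le C_k\lambda^k.
\]
For $\lambda=2$ and $k=4$, the same bounds and Jensen's inequality give
\[
\cJ_n\Big[\min\Big(\frac{\Delta_i^4}{q_i^4T^2},1\Big)\Big]\le\frac{C}{q_i^2T^2}+C\int\min(p^4/T^2,1)\,\Xi(\dd\omega).
\]
Here $q_iT\ge c$, by \eqref{eq:vbounds}. Summing over $i$ completes the proof.
\end{proof}

\subsection{Proof of Theorems \ref{thm:speed} and \ref{thm:speedxi}}
It suffices to prove Theorem \ref{thm:speedxi}. Existence and uniqueness of $v$ are given by Lemma \ref{lem:ode}. The almost sure convergence follows from \eqref{eq:moments}, since $\cE(T)$ is monotone in $T$. It remains to prove \eqref{eq:moments} and \eqref{eq:lil}.

Enumerate the initial blocks of each type. For $0<\delta\le T\le t_0$, restrict the process to one point from each of the first $\lfloor v_j(\delta)\rfloor$ blocks of type $j$, for every $j$. Let $N^\delta$ be the block counts of this restriction, and let $\eps_\delta$, $\eps^*_\delta$ and $Z$ be the associated objects from Lemma \ref{lem:pathwise}. By \eqref{eq:vbounds},
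\[
\eps_\delta(0)\le C\delta\le CT.
\]

Fix $t_1\in(0,T)$. By Theorem \ref{thm:cdi} there are finitely many blocks at time $t_1$. So almost surely $N^\delta=N$ on $[t_1,T]$ for all small $\delta$. Moreover $v_i(t+\delta)/v_i(t)\to1$ uniformly on $[t_1,T]$. Letting $\delta\downarrow0$ along a sequence, and then $t_1\downarrow0$, we obtain
\begin{align}\label{eq:fatou}
\cE(T)\le\liminf_{\delta\downarrow0}\eps^*_\delta(T)\qquad\text{almost surely.}
\end{align}
By Fatou's lemma, it is enough to bound $\eps^*_\delta(T)$ uniformly in $\delta$.

Each coordinate $Z_i$ is a compensated sum of jumps, and its jump at time $t$ has absolute value at most
\[
\xi_t:=\|N^\delta(t)-N^\delta(t-)\|_t.
\]
Lemma \ref{lem:jumps} applies to $\xi_t$, with $q=v(t+\delta)$ and $\lambda=1+\eps_\delta(t-)$.

\begin{proof}[Proof of \eqref{eq:moments}]
We use the Burkholder--Rosenthal inequality, in the form due to Kunita \cite[Theorem 4.4.23]{App}. For $k\geq2$ it states that
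\[
\EE\Big[\sup_{\tau\le t}|Z_i(\tau)|^k\Big]\le C_k\,\EE\Big[\langle Z_i\rangle_t^{k/2}+\sum_{\tau\le t}|Z_i(\tau)-Z_i(\tau-)|^k\Big].
\]
By \eqref{eq:xik} and H\"older's inequality, for $t\le T\le1$ the right side is at most $C_k\int_0^t\EE[(1+\eps_\delta(\tau))^k]\,\dd\tau$. Lemma \ref{lem:pathwise} now gives
\[
\EE[\eps^*_\delta(t)^k]\le C_kT+C_k\int_0^t\EE[\eps^*_\delta(\tau)^k]\,\dd\tau\qquad(t\le T).
\]
For fixed $\delta$ the variable $\eps^*_\delta(T)$ is bounded. So Gronwall's lemma yields
\begin{align}\label{eq:momdelta}
\EE[\eps^*_\delta(T)^k]\le C_kT,
\end{align}
and \eqref{eq:moments} follows from \eqref{eq:fatou}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lil}]
We first control the quadratic variations. Let $\sigma:=\inf\{t:\eps_\delta(t)>1\}$. By \eqref{eq:momdelta}, $\PP(\sigma\le T)\le CT$. Up to time $\sigma$, Lemma \ref{lem:jumps} applies with $\lambda=2$. Let $C_*$ be the resulting bound on $\cJ_n[\xi^2]$, so that $\langle Z_i\rangle_{T\wedge\sigma}\le C_*T$.

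By \eqref{eq:xi4}, the probability that $\xi_t^2>T$ for some $t\le T\wedge\sigma$ is at most $C\beta(T)$. The sum
\[
\Sigma:=\sum_{t\le T\wedge\sigma}\min(\xi_t^2,T)
\]
has compensator at most $C_*T$. By \eqref{eq:xi4} again, the compensated sum has variance at most $CT^2\beta(T)$. So Chebyshev's inequality gives $\PP(\Sigma>(C_*+1)T)\le C\beta(T)$. Thus, outside an event of probability at most $C\beta(T)$,
\begin{align}\label{eq:qv}
[Z_i]_T+\langle Z_i\rangle_T\le y:=(2C_*+1)T\qquad\text{for all }i.
\end{align}

Next we use a known exponential supermartingale \cite{BJY}. We have $e^{z-z^2/2}\le1+z+z^2/2$ for all real $z$. Applying this to the jumps of $Z_i$ shows that, for every real $a$,
\[
\exp\Big(aZ_i(t)-\frac{a^2}2\big([Z_i]_t+\langle Z_i\rangle_t\big)\Big)
\]
is a supermartingale. Taking $a=\pm x/y$ and using the maximal inequality, we get
\[
\PP\Big(\sup_{t\le T}|Z_i(t)|\ge x,\ \text{\eqref{eq:qv} holds}\Big)\le2e^{-x^2/(2y)}.
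\]
Choose $x=2\sqrt{y\log\log(1/T)}$. By Lemma \ref{lem:pathwise} and \eqref{eq:fatou}, there is a constant $C'$ such that for all small $T$,
\[
\PP\Big(\cE(T)>C'\sqrt{T\log\log(1/T)}\Big)\le\frac{2d}{(\log(1/T))^2}+C\beta(T).
\]
By \eqref{eq:beta}, the right side is summable along $T=2^{-l}$. The Borel--Cantelli lemma and the monotonicity of $\cE$ give \eqref{eq:lil}.
\end{proof}

\end{document}
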